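\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\ANS}{\mathrm{ANS}_{/\sX}}
\newcommand{\Ran}{R^{\mathrm{dAff}}}
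\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}

\title[A short proof of Atiyah--Segal completion for stacks]{A short proof of the Atiyah--Segal completion theorem for the algebraic $K$-theory of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a reductive group $G$ over a field of characteristic zero act with nice stabilizers on a derived algebraic space $X$ whose classical truncation is of finite type. Elmanto, Kubrak and Sosnilo proved that completing $K([X/G])$ at the augmentation ideal gives the right Kan extension of $K$-theory from derived affine schemes. We deduce their theorem directly from Nisnevich descent and the projective bundle formula. The main step is a Mayer--Vietoris argument on a $\bbP^1$-bundle, as in Bass's fundamental theorem. Trace methods, cdh descent, resolution of singularities, loop stacks and earlier completion theorems are not used. The same proof works over any base ring, with quasi-compactness in place of finite type, and for other localizing invariants.
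\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of a comparison between two extensions of nonconnective algebraic $K$-theory to a derived algebraic stack $\sX$:
\[
K(\sX):=K(\Perf(\sX)) \qquad\text{and}\qquad \Ran K(\sX):=\lim_{\Spec R\to\sX}K(R).
\]
The limit runs over all derived affine schemes mapping to $\sX$. For a quotient $\sX=[X/G]$ the first is equivariant $K$-theory, and the second plays the part of the $K$-theory of the Borel construction. The theorem of Atiyah and Segal \cite{AS} suggests that the second should be a completion of the first.

\subsection{Formulation of main results}
For a group scheme $G$ over a ring $k$, the \textbf{Atiyah--Segal ideal} is $I_G:=\ker(K_0(BG)\to K_0(k))$. A derived algebraic stack is \textbf{ANS} if it has affine diagonal and nice stabilizers. In characteristic zero, the nice groups are the extensions of finite groups by tori. The following is the main theorem of \cite{EKS}.

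\begin{thm}[Elmanto--Kubrak--Sosnilo]\label{thm:main}
Let $k$ be a field of characteristic zero and $G$ a reductive $k$-group. Suppose that $\sX$ is an ANS derived algebraic stack with a representable morphism $\sX\to BG$, and that $\sX^{\mathrm{cl}}\to BG$ is of finite type. Then restriction to derived affine schemes induces an equivalence
\[
K(\sX)^{\wedge}_{I_G}\xrightarrow{\ \simeq\ }\lim_{\Spec R\to\sX}K(R).
\]
\end{thm}

Our proof uses three standard properties of $K$-theory: the Mayer--Vietoris property on ANS stacks, Nisnevich descent on algebraic spaces, and the projective bundle formula. We call a presheaf of $K$-modules with these properties \textbf{admissible} (Definition~\ref{def:adm}). Examples are $K$, $KH$, $HH$, $HC^-$, $HP$, $HC$, $THH$ and $TC$. Several hypotheses of Theorem~\ref{thm:main} are never needed, so we prove the following.

\begin{thm}\label{thm:general}
Let $k$ be a commutative ring and $G\subset\GL_{n,k}$ a smooth closed subgroup scheme. Suppose that $\sX$ is a quasi-compact ANS derived algebraic stack with a representable morphism $\sX\to BG$. Then for every admissible $E$, the map $E(\sX)\to\Ran E(\sX)$ exhibits its target as the $I_G$-completion of its source.
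\end{thm}

Theorem~\ref{thm:main} is a special case with $E=K$. Indeed, a reductive group in characteristic zero is smooth and embeds in some $\GL_n$, and the finite type hypothesis makes $\sX$ quasi-compact.

\subsection{Completion theorems without homotopy invariance}
The idea is easiest to see for $G=\bbG_m$. The next example is motivation and is not used later.

\begin{exam}\label{exam:gm}
Let $\sX=[X/\bbG_m]$ and let $L$ be the tautological line bundle, so that $I_G=(1-[L])$. In topology, the Gysin sequence identifies the cofiber of $1-[L]$ on the equivariant theory with the nonequivariant theory of $X$. This fails for algebraic $K$-theory. For $X=\bbA^1_R$ with the scaling action, the cofiber $K(\sX)/(1-[L])$ is $K(R)$, whereas $K(X)\simeq K(R)\oplus NK(R)$.

However, the cofiber is still a natural \emph{retract} of $K(X)$, by the twisted form of Bass's fundamental theorem. One expects the same for $\Ran K$. The two theories agree on the algebraic space $X$, and a retract of an equivalence is an equivalence. So they should agree on $\sX$ modulo $1-[L]$, and hence after completion. The Nil terms never have to be computed.
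\end{exam}

In the proof we apply this idea directly to the error term: the fiber of $K\to\Ran K$, reduced modulo finitely many elements of $I_G$. This is a presheaf $\Phi$ which vanishes on algebraic spaces. Two observations show that it vanishes on $\sX$.
\begin{enumerate}
\item If $\Phi$ vanishes on the $\bbG_m$-torsor of a line bundle $L$ over a stack $\sY$, then $1-[L]$ acts surjectively on $\pi_*\Phi(\sY)$ (Lemma~\ref{lem:key}). If it also acts nilpotently, then $\Phi(\sY)\simeq0$.
\item Pass to the flag bundle of the standard rank $n$ vector bundle on $\sX$, and then trivialize the $n$ tautological line bundles. Since the stabilizers are nice, the result is already an algebraic space (Lemma~\ref{lem:space}).
\end{enumerate}
The first observation replaces the Gysin sequence. The second replaces the passage from a Borel subgroup to a maximal torus, which is the other place where homotopy invariance is traditionally used.

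\subsection{Relation with previous work}
Completion theorems in algebraic $K$-theory go back to Thomason \cite{Th}. Krishna \cite{Kr} treated the $K$-theory of smooth projective schemes. Tabuada and Van den Bergh \cite{TV} treated $\bbA^1$-invariant localizing invariants of smooth filtrable schemes. For singular schemes there are results on $G$-theory and $KH$ by Carlsson--Joshua \cite{CJ}, Carlsson--Joshua--Pelaez \cite{CJP} and Krishna--Nath \cite{KN}.

To our knowledge, the only previous proof of Theorem~\ref{thm:main} is that of \cite{EKS}. It writes $K$ as the pullback of $KH$ and $HC^-$ over $L_{\mathrm{cdh}}HC^-$ and proves a completion theorem for each of these three theories. For $KH$ it reduces to \cite{TV} by equivariant resolution of singularities and cdh descent. For $HC^-$ it compares formal and unipotent loop stacks, using a Hochschild--Kostant--Rosenberg theorem for stacks. The third theory requires both methods. None of these steps appears here. The formulation of the theorem is due to \cite{EKS}, as are the formal statements Proposition~\ref{prop:ran}(1) and Lemma~\ref{lem:complete}, which we reprove. That paper also announces a sequel on positive and mixed characteristic, by other methods.

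Several ideas in our proof are classical. Passing to a flag bundle and then treating one circle at a time is the strategy of \cite{AS}. Proving a completion theorem by showing that an error term vanishes is the approach of Adams--Haeberly--Jackowski--May \cite{AHJM}. Lemma~\ref{lem:key} is a fragment of the projective line proof of Bass's fundamental theorem \cite[\S6]{TT}, twisted by a line bundle. Twisted fundamental theorems are proved in \cite{LS,Hu}, and for all localizing invariants by Kirstein--Kremer \cite[Theorem~A]{KK}, whose splitting is the one behind Example~\ref{exam:gm}. The use of projective bundles in place of $\bbA^1$-homotopies is also central to the work of Annala--Hoyois--Iwasa \cite{AHI}. What we add is the application of Bass's argument to the error term, together with observation~(2).

\subsection{Outline}
Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:descent} shows that right Kan extension preserves admissibility, and Section~\ref{sec:setup} sets up the completion. The theorem is proved in Section~\ref{sec:proof}. From now on $k$, $G\subset\GL_n$ and $\sX\to BG$ are as in Theorem~\ref{thm:general}.

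\section{Preliminaries}\label{sec:prelim}

\subsection{ANS stacks}
We work with derived algebraic geometry based on animated $k$-algebras. Limits indexed by large categories are formed in a larger universe. A derived algebraic stack is a derived algebraic space exactly when its classical truncation is an algebraic space.

An affine group scheme of finite type over a field is \textbf{nice} if it is an extension of a finite \'etale group of invertible order by a group of multiplicative type. Closed subgroups of nice groups are nice. Nice groups are linearly reductive, that is, their representations are completely reducible (see \cite{HR}). A derived algebraic stack is \textbf{ANS} if its diagonal is affine and the stabilizer group scheme of each field-valued point is nice.

Let $\ANS$ be the $\infty$-category of quasi-compact ANS derived algebraic stacks with a morphism to $\sX$. It contains all derived affine schemes over $\sX$. It is closed under passing to quasi-compact opens, projective bundles and $\bbG_m$-torsors, because these morphisms are representable, quasi-compact and separated.

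For a vector bundle $W$, let $\bbP(W)$ be the stack of line subbundles of $W$, with tautological subbundle $\sO(-1)$. For a line bundle $L$, let $L^\times:=\mathrm{Isom}(\sO,L)$ be the associated $\bbG_m$-torsor.

\subsection{Localizing invariants}
Tensor product makes $K$ a presheaf of $\mathbb{E}_\infty$-rings on $\ANS$.

\begin{defn}\label{def:adm}
A presheaf of $K$-module spectra $E$ on $\ANS$ is \textbf{admissible} if it has the following properties.
\begin{itemize}
\item[(Z)] If $\sY=\sU_0\cup\sU_1$ is a union of two quasi-compact opens, then
\[
E(\sY)\xrightarrow{\ \simeq\ }E(\sU_0)\times_{E(\sU_0\cap\sU_1)}E(\sU_1).
\]
\item[(N)] On the derived algebraic spaces in $\ANS$, the presheaf $E$ is a Nisnevich sheaf.
\item[(P)] If $W$ is a vector bundle of rank $r\geq1$ on $\sY$ and $p\colon\bbP(W)\to\sY$ is the projection, then the maps $[\sO(-i)]\cdot p^*$ for $0\leq i<r$ give an equivalence $E(\sY)^{\oplus r}\simeq E(\bbP(W))$.
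\end{itemize}
\end{defn}

Fibers and cofibers of $K$-linear maps between admissible presheaves are admissible.

\begin{thm}\label{thm:inputs}
The presheaf $K$ is admissible.
\end{thm}

For schemes this is due to Thomason--Trobaugh \cite{TT}. In the generality stated, (Z) is \cite[Theorem~A.3.2 and Corollary~4.1.2]{BKRS}: quasi-compact ANS stacks are perfect, and localizing invariants send Nisnevich squares of perfect stacks to cartesian squares. The perfectness statement rests on the local structure theorem of \cite{AHHR}, and is equally an input to \cite{EKS}. Property (N) is proved in \cite[Appendix~A]{CMNN}; see also \cite[Proposition~5.15]{CM}. Property (P) is \cite[Theorem~B and Corollary~3.6]{Kh}.

These references treat general localizing invariants. So any localizing invariant that is a module over $K$, with perfect complexes acting by tensor product, is admissible. This covers the examples in the introduction.

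\section{Descent for right Kan extensions}\label{sec:descent}

\subsection{Right Kan extensions of admissible presheaves}
Let $E$ be admissible. For a prestack $\sY$ over $\sX$ put
\[
\Ran E(\sY):=\lim_{S\to\sY}E(S),
\]
where $S$ always denotes a derived affine scheme. Restriction gives a map of presheaves of $K$-modules $E\to\Ran E$ on $\ANS$, which is an equivalence on affines.

The functor $\Ran E$ takes colimits of prestacks to limits. Every prestack $\sY$ is the colimit of the affines over it, and colimits of prestacks commute with base change. Hence, for any morphism $\sZ\to\sY$,
\begin{equation}\label{eq:bc}
\Ran E(\sZ)\simeq\lim_{S\to\sY}\Ran E(\sZ\times_{\sY}S).
\end{equation}

\begin{prop}\label{prop:ran}
Let $E$ be admissible.
\begin{enumerate}
\item The map $E(Y)\to\Ran E(Y)$ is an equivalence for every derived algebraic space $Y$ in $\ANS$.
\item The presheaf $\Ran E$ is admissible.
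\end{enumerate}
\end{prop}

\begin{proof}
(1) Every quasi-compact quasi-separated derived algebraic space has a Nisnevich cover by a derived affine scheme \cite[Example~3.7.1.5]{SAG}. Choose such a cover $U\to Y$, with \v{C}ech nerve $U_\bullet$. Since $Y$ has affine diagonal, each $U_m$ is affine, and so is $U_m\times_YS$ for every $S\to Y$. By \eqref{eq:bc}, the map $\Ran E(Y)\to\Tot\Ran E(U_\bullet)$ is the limit over $S\to Y$ of the maps
\[
E(S)\to\Tot E(U_\bullet\times_YS).
\]
These are equivalences by (N), as is $E(Y)\to\Tot E(U_\bullet)$. The claim follows because $E$ and $\Ran E$ agree on each $U_m$.

(2) Property (N) follows from (1). By \eqref{eq:bc}, the map in (Z) or (P) for $\Ran E$ over $\sY$ is the limit over $S\to\sY$ of the corresponding maps for the pulled-back cover or vector bundle on $S$. These involve only quasi-compact separated derived schemes. By (1) they are the maps in (Z) or (P) for $E$, so they are equivalences.
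\end{proof}

\section{Formulating the completion theorem}\label{sec:setup}

\subsection{Preliminaries on completions}
Let $A$ be an $\mathbb{E}_\infty$-ring and $I\subset\pi_0A$ an ideal. For $x\in\pi_0A$, an $A$-module $M$ is \textbf{$x$-complete} if
\[
\lim\bigl(\cdots\xrightarrow{x}M\xrightarrow{x}M\bigr)\simeq0.
\]
It is \textbf{$I$-complete} if it is $x$-complete for all $x\in I$. The $I$-complete modules form the right orthogonal of the set of shifts of the modules $A[x^{-1}]$, $x\in I$. So they are closed under limits and cofibers, and their inclusion has an exact left adjoint $M\mapsto M^\wedge_I$. For finitely generated $I$ this is the completion of \cite[\S7.3]{SAG}, which is the one used in \cite{EKS}.

Write $M/x$ for the cofiber of $x\colon M\to M$, and put
\[
M/(x_1,\dots,x_n):=M\otimes_AA/x_1\otimes_A\cdots\otimes_AA/x_n.
\]

\begin{lem}\label{lem:koszul}
Let $M$ be an $A$-module and $x_1,\dots,x_n\in I$.
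\begin{enumerate}
\item Each $x_j^2$ annihilates $\pi_*(M/(x_1,\dots,x_n))$.
\item If $M/(x_1,\dots,x_n)\simeq0$, then $M^\wedge_I\simeq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After reordering the tensor factors, the module has the form $N/x_j$. By the long exact sequence, each of its homotopy groups is an extension of two modules killed by $x_j$.

(2) Put $N_j:=M^\wedge_I/(x_1,\dots,x_j)$. Each $N_j$ is $I$-complete, and $N_n\simeq0$ because completion is exact. If $N_j\simeq0$, then $x_j$ is an equivalence on $N_{j-1}$, so
\[
N_{j-1}\simeq\lim\bigl(\cdots\xrightarrow{x_j}N_{j-1}\xrightarrow{x_j}N_{j-1}\bigr)\simeq0.
\]
By descending induction, $M^\wedge_I=N_0\simeq0$.
\end{proof}

\subsection{The Atiyah--Segal ideal}
Every presheaf of $K$-modules on $\ANS$ takes values in $K(BG)$-modules, through the morphism $\sX\to BG$.

\begin{lem}\label{lem:complete}
If $E$ is admissible, then $\Ran E(\sX)$ is $I_G$-complete.
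\end{lem}

\begin{proof}
Completeness is preserved by limits, so it suffices to show that $E(S)$ is $x$-complete for every affine $S\to\sX$ and every $x\in I_G$. The class $x$ has rank zero because $\Spec k\to BG$ is surjective. Its image in $K_0(S)$ is therefore the difference of two vector bundles of the same rank. Choose a finite affine open cover of $S$ trivializing both. By (Z), $E(S)$ is a finite limit of modules $E(U)$, where $U$ runs over intersections of members of the cover. The image of $x$ in each $K_0(U)$ is zero, so each $E(U)$ is $x$-complete.
\end{proof}

We need only $n$ elements of $I_G$. Let $V$ be the standard rank $n$ vector bundle on $B\GL_n$. We use the same name for a bundle or a $K_0$-class and for its pullbacks. Put
\begin{equation}\label{eq:xj}
x_j:=[\Lambda^jV]-\binom{n}{j}\in I_G,\qquad 1\leq j\leq n.
\end{equation}

\section{The Atiyah--Segal completion theorem}\label{sec:proof}

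\subsection{\texorpdfstring{$\bbG_m$}{Gm}-torsors}

\begin{lem}\label{lem:key}
Let $\Phi$ be admissible and let $L$ be a line bundle on $\sY\in\ANS$. If $\Phi(L^\times)\simeq0$, then multiplication by $1-[L]$ is surjective on $\pi_*\Phi(\sY)$.
\end{lem}

\begin{proof}
Let $p\colon\sP=\bbP(\sO\oplus L)\to\sY$ be the projection. Let $\sU_0$ and $\sU_1$ be the opens of $\sP$ on which $\sO(-1)$ projects isomorphically to $\sO$ and to $L$, respectively. They cover $\sP$, and $\sU_0\cap\sU_1\simeq L^\times$. The two summands of $\sO\oplus L$ define sections $s_0\colon\sY\to\sU_0$ and $s_1\colon\sY\to\sU_1$ of $p$, with
\[
s_0^*\sO(-1)\simeq\sO,\qquad s_1^*\sO(-1)\simeq L.
\]

Let $a\in\pi_m\Phi(\sY)$. Since $\Phi(L^\times)\simeq0$, property (Z) gives $\Phi(\sP)\simeq\Phi(\sU_0)\oplus\Phi(\sU_1)$. So there is a class $c\in\pi_m\Phi(\sP)$ which agrees with $p^*a$ on $\sU_0$ and vanishes on $\sU_1$. By (P) we can write
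\[
c=p^*b_0+[\sO(-1)]\cdot p^*b_1,\qquad b_0,b_1\in\pi_m\Phi(\sY).
\]
Pulling back along $s_0$ and $s_1$ gives
\[
a=b_0+b_1,\qquad 0=b_0+[L]\,b_1.
\]
Hence $a=(1-[L])\,b_1$.
\end{proof}

\subsection{Flag bundles}

\begin{constr}\label{constr:tower}
Let $\sF_0\to\sX$ be the bundle of complete flags in $V$. It is pulled back from the universal flag bundle over $B\GL_n$, and is an iterated projective bundle. On $\sF_0$ the bundle $V$ has a filtration whose graded pieces are line bundles $L_1,\dots,L_n$. For $1\leq i\leq n$, let $\sF_i:=(L_i|_{\sF_{i-1}})^\times$. This gives a tower in $\ANS$:
\[
\sF_n\to\cdots\to\sF_1\to\sF_0\to\sX.
\]
\end{constr}

\begin{lem}\label{lem:space}
The stack $\sF_n$ is a derived algebraic space.
\end{lem}

\begin{proof}
Let $H$ be the stabilizer group scheme of a field-valued point $y$ of $\sF_n$. Each of the morphisms $\sF_n\to\sX\to BG\to B\GL_n$ is injective on stabilizers, so $H$ acts faithfully on the fiber $V_y$. It preserves the flag in $V_y$. It acts trivially on the graded pieces, since the $L_i$ are trivial on $\sF_n$. But $H$ is nice, so the representation $V_y$ is the direct sum of its graded pieces. Thus the faithful representation $V_y$ is trivial, and $H=1$.

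It remains to recall why an algebraic stack with affine diagonal and trivial stabilizers is an algebraic space. Over a classical affine scheme $\Spec R\to\sF_n^{\mathrm{cl}}$, the inertia of $\sF_n^{\mathrm{cl}}$ is a group scheme $\Spec C$ of finite type. Write $C=R\oplus\mathfrak a$, where $\mathfrak a$ is the finitely generated ideal of the unit section. We have shown that $\mathfrak a\otimes_R\kappa=0$ for every residue field $\kappa$ of $R$. So all fibers of the finite $C$-module $\mathfrak a$ vanish, and $\mathfrak a=0$ by Nakayama's lemma. An algebraic stack with trivial inertia is an algebraic space \cite[Tag~04SZ]{Stacks}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}
We have seen that Theorem~\ref{thm:general} contains Theorem~\ref{thm:main}, since $K$ is admissible by Theorem~\ref{thm:inputs}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
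With the classes $x_j$ of \eqref{eq:xj}, define presheaves of $K$-modules on $\ANS$ by
\[
F:=\fib(E\to\Ran E),\qquad\Phi:=F/(x_1,\dots,x_n).
\]
By Proposition~\ref{prop:ran}, $\Phi$ is admissible and vanishes on derived algebraic spaces.

\smallskip
\noindent(Step 1) \textbf{For $1\leq i\leq n$, the class $1-[L_i]$ acts nilpotently on $\pi_*\Phi(\sF_{i-1})$.}
On the universal flag bundle, and hence on $\sF_0$, the bundle $\Lambda^jV$ has a filtration with graded pieces $L_{i_1}\otimes\cdots\otimes L_{i_j}$ for $i_1<\dots<i_j$. So in $K_0(\sF_0)[t]$ we have
\[
\prod_{l=1}^n(t-[L_l])=\sum_{j=0}^n(-1)^j[\Lambda^jV]\,t^{n-j}=(t-1)^n+\sum_{j=1}^n(-1)^jx_j\,t^{n-j}.
\]
Setting $t=[L_i]$ shows that $(1-[L_i])^n$ lies in the ideal $(x_1,\dots,x_n)$ of $K_0(\sF_0)$. This ideal acts nilpotently on $\pi_*\Phi(\sF_{i-1})$ by Lemma~\ref{lem:koszul}(1).

\smallskip
\noindent(Step 2) \textbf{We have $\Phi(\sX)\simeq0$.}
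By Lemma~\ref{lem:space}, $\Phi(\sF_n)\simeq0$. Suppose that $\Phi(\sF_i)\simeq0$ for some $i\geq1$. Then $1-[L_i]$ acts on $\pi_*\Phi(\sF_{i-1})$ surjectively by Lemma~\ref{lem:key}, and nilpotently by Step~1. Hence $\Phi(\sF_{i-1})\simeq0$. By descending induction, $\Phi(\sF_0)\simeq0$. Since $\sF_0\to\sX$ is an iterated projective bundle, (P) shows that $\Phi(\sX)$ is a direct summand of $\Phi(\sF_0)$.

\smallskip
\noindent(Step 3) \textbf{Conclusion.}
By Step~2 and Lemma~\ref{lem:koszul}(2), $F(\sX)^\wedge_{I_G}\simeq0$. So $E(\sX)\to\Ran E(\sX)$ becomes an equivalence after $I_G$-completion. Its target is already $I_G$-complete by Lemma~\ref{lem:complete}. Therefore the induced map $E(\sX)^\wedge_{I_G}\to\Ran E(\sX)$ is an equivalence.
\end{proof}

\subsection{The hypothesis on stabilizers}

\begin{rem}
It is shown in \cite{EKS} that the completion theorem for $K$ fails for the stack $B\bbG_a\times\Spec\mathbb{Q}[\varepsilon]/(\varepsilon^2)$ over $B\mathrm{SL}_2$. This stack is perfect, as are the stacks that our proof builds from it \cite[Corollary~3.22]{BFN}, so descent and the projective bundle formula remain available. The step that fails is Lemma~\ref{lem:space}. The group $\bbG_a\subset\mathrm{SL}_2$ preserves a flag and acts trivially on its graded pieces, so it survives as a stabilizer in $\sF_2$.
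\end{rem}

\end{document}
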